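\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ov}{\overline}
\newcommand{\w}{\ov\omega}

\begin{document}

\title[A short proof of the $C_2$-cofiniteness of $V_L^+$]
{A short proof of the $C_2$-cofiniteness of $V_L^+$ for a rank one lattice $L$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Yamskulna's theorem that the vertex
operator algebra $V_L^+$ satisfies the $C_2$ condition for every rank one
positive definite even lattice $L$. The main step compares two coefficients
of one symmetric generating function. The proof treats all such lattices at
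once and needs neither determinants nor representation theory.
\end{abstract}

\maketitle

\section{Introduction}

The $C_2$ condition on a vertex operator algebra (VOA) $V$ asks that the
vectors $u_{-2}v$ span a subspace $C_2(V)$ of finite codimension. It goes back
to Zhu's work on trace functions \cite{Z}, and it is a hypothesis in most
finiteness theorems for VOAs and their modules (see \cite{GN,Bu,ABD}).

Let $L=\Z\alpha$, where $\langle\alpha,\alpha\rangle=2k$ and $k$ is a positive
integer. Let $V_L^+$ be the subalgebra of the lattice VOA $V_L$ fixed by the
lift of $-1$. Yamskulna \cite{Y} proved that {\em $V_L^+$ satisfies the $C_2$
condition}, and gave a spanning set of $V_L^+/C_2(V_L^+)$ for $k\geq3$. That
proof starts from spanning theorems and low weight calculations of Dong and
Nagatomo \cite{DN1,DN2}, and continues with explicit matrices of sizes $5$,
$11$ and $12$. The cases $k=1,2$ are handled by isomorphisms with other VOAs.
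Abe, Buhl and Dong \cite{ABD} deduced the case of arbitrary rank from the case
of rank one.

The later proofs pass through general theorems on orbifolds, applied to a
lattice VOA already known to be $C_2$-cofinite. Abe \cite{A} uses his theorem on
$2$-cyclic permutation orbifolds, part of which is a computer calculation.
Miyamoto \cite{M2} treats all cyclic groups. He shows that nontrivial
eigenspaces are $C_2$-cofinite modules, and returns to the fixed points by a
separate theorem on products of such modules. Arbitrary finite groups are the
subject of the preprints of Miyamoto \cite{M3} and Riesen \cite{R}. The latter
combines differential equations for $n$-point functions having auxiliary
insertions with support and nilpotence arguments from commutative algebra.

Here we give a direct proof, valid for every $k\geq1$. It uses only the
formulas defining the vertex operators and the fact that $R=V_L^+/C_2(V_L^+)$ is
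a commutative algebra. Let $S$ be the image in $R$ of the Heisenberg part
$M(1)^+$. First, $R$ is generated as an $S$-module by three elements. Second,
$S$ is spanned by powers of the Virasoro element and quadratic vectors. Third,
the quadratic vectors of weight at least $9$ vanish in $S$. Fourth, a single
product of two lattice vectors makes the Virasoro element nilpotent. The third
step is the main one. We place four Heisenberg fields at the vertices
$0,z,t,z+t$ of a parallelogram. Their normally ordered product is symmetric in
$z$ and $t$, while their contractions give a strictly increasing sequence of
coefficients. Modulo $C_2(V_L^+)$ these two facts are compatible only if the
quadratic vector vanishes.

Several ideas are taken from earlier work. The first step is a condensed form
of \cite[Section 4]{Y}, which draws on \cite{DN2}. The use of a product of
lattice vectors in the fourth step also comes from these two papers; we choose
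a product lying entirely in $M(1)^+$. A reduction like the second step appears
for $\Z_3$-orbifolds in \cite[Section 4]{M1}. The closest antecedent of the
third step is \cite[Section 4.2]{A}. There essentially the same vanishing, with
the same bound, is proved in a permutation orbifold by evaluating a quartic
vector in two ways. The underlying principle, that classical relations among
quadratic invariants acquire corrections which eliminate generators, is well
known (see \cite{L}). Translating some of the fields of a product modulo $C_2$
is also the starting point of \cite{R}. Our contribution is the parallelogram
argument, and the observation that these four steps suffice. All of them are
proved below.

Sections 2 and 3 fix notation for the $C_2$ condition and for $V_L^+$. Section 4
contains the first step and Section 5 the other three, which complete the proof
of $C_2$-cofiniteness. In Section 6 we recover the spanning set of \cite{Y} in a
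sharper form, and find that $\dim R=k+7$ for $k\geq2$.

\section{The $C_2$ condition and the algebra $V/C_2(V)$}

We follow \cite{FLM} for the definition of a VOA $(V,Y,\one,\omega)$ over $\C$,
and write $Y(v,z)=\sum_n v_nz^{-n-1}$ and $L(n)=\omega_{n+1}$.

\begin{de}
For $n\geq2$, let $C_n(V)$ be the span of the vectors $u_{-n}v$ with $u,v\in V$.
We call $V$ {\em $C_n$-cofinite}, or say that it satisfies the {\em $C_n$
condition}, if $\dim V/C_n(V)<\infty$.
\end{de}

\begin{lem}\label{basic}
For $u,v\in V$, the subspace $C_2(V)$ contains $u_{-n}v$ for $n\geq2$, and
$L(-r)v$ for $r=1$ and for $r\geq3$.
\end{lem}

\begin{proof}
Use $(L(-1)^su)_{-2}=(s+1)!\,u_{-s-2}$, $L(-1)v=v_{-2}\one$ and
$L(-r)=\omega_{1-r}$.
\end{proof}

We write $\ov v$ for the class of $v$ modulo $C_2(V)$.

\begin{thm}[\cite{Z}]
The product $\ov u\,\ov v=\ov{u_{-1}v}$ makes $V/C_2(V)$ a commutative
associative algebra, graded by weight, with identity $\ov\one$.
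\end{thm}

In particular, multiplication by $\w$ is induced by $L(-2)$.

\section{The vertex operator algebra $V_L^+$}

We recall from \cite{FLM} the formulas that we need. Put $h=\alpha/\sqrt{2k}$ and
$x_n=h(-n)$ for $n\geq1$. Then
\[
M(1)=\C[x_1,x_2,\dots],\qquad V_L=\bigoplus_{m\in\Z}M(1)\otimes e^{m\alpha},
\qquad \omega=\tfrac12x_1^2 .
\]
The monomial $x_{n_1}\cdots x_{n_r}$ has weight $n_1+\dots+n_r$ and {\em length}
$r$. The automorphism $\theta$ of $V_L$ sends $x_n$ to $-x_n$ and $e^{m\alpha}$ to
$e^{-m\alpha}$, and $V_L^+$ is its fixed point subalgebra. The subalgebra
$M(1)^+=M(1)\cap V_L^+$ is spanned by the monomials of even length. For
$m\geq1$ and $p\in M(1)$, put
\[
[p]_m=p\otimes e^{m\alpha}+\theta(p)\otimes e^{-m\alpha},\qquad
E^m=[1]_m,\qquad E=E^1,
\]
and let $V_L^+(m)$ be the space of all $[p]_m$. With $V_L^+(0)=M(1)^+$, we have
$V_L^+=\bigoplus_{m\geq0}V_L^+(m)$. For $m\geq 1$, the map
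$p\otimes e^{m\alpha}\mapsto[p]_m$ is an isomorphism of $M(1)^+$-modules.

Identify $M(1)\otimes e^{m\alpha}$ with $\C[x_1,x_2,\dots]$ and put
$\lambda=m\sqrt{2k}$. On this space the Heisenberg field is $h(z)=x(z)+h^+(z)$,
where
\[
x(z)=\sum_{n\geq1}x_nz^{n-1},\qquad
h^+(z)=\lambda z^{-1}+\sum_{n\geq1}nz^{-n-1}\frac{\partial}{\partial x_n}.
\]
Writing $f^{(r)}=\frac1{r!}\frac{d^rf}{dz^r}$, we have
\begin{equation}\label{field}
Y(x_ix_j,z)={:}\,h^{(i-1)}(z)\,h^{(j-1)}(z)\,{:}\,,
\end{equation}
where the normal ordering puts $h^+$ to the right of $x$. Only the term
$x^{(i-1)}(z)x^{(j-1)}(z)$ raises length by two. So for a monomial $p$,
\begin{align}
(x_ix_j)_{-1}\,p&=x_ix_jp+\text{shorter monomials},\label{one}\\
(x_ix_j)_{-2}\,p&=(i\,x_{i+1}x_j+j\,x_ix_{j+1})\,p+\text{shorter monomials}.
\label{two}
\end{align}
Two special cases of \eqref{field} are
\begin{align}
Y(x_nx_1,z)\,1&=\bigl(x^{(n-1)}(z)-(-1)^n\lambda z^{-n}\bigr)
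\bigl(x(z)+\lambda z^{-1}\bigr),\label{top}\\
L(-r)&=\frac12\sum_{\substack{i+j=r\\ i,j\geq1}}x_ix_j+\lambda x_r
+\sum_{n\geq1}n\,x_{n+r}\frac{\partial}{\partial x_n}\qquad(r\geq1).\label{vir}
\end{align}
These formulas apply to $V_L^+(m)$ through $p\mapsto[p]_m$, and to $M(1)^+$ with
$\lambda=0$. Finally, for $a,b\in\Z$,
\begin{equation}\label{lattice}
Y(e^{a\alpha},z)e^{b\alpha}
=z^{2kab}\exp\Bigl(a\sqrt{2k}\sum_{n\geq1}\frac{x_n}{n}z^n\Bigr)
\otimes e^{(a+b)\alpha}.
\end{equation}

From now on $C_2=C_2(V_L^+)$ and $R=V_L^+/C_2$. Let $R(m)$ be the image of
$V_L^+(m)$ in $R$. Then $S=R(0)$ is a subalgebra, and each $R(m)$ is an
$S$-module. We also put
\[
q_N=\ov{x_{N-1}x_1}\in S\qquad(N\geq2),
\]
so that $q_2=2\w$.

\section{Generators of $V_L^+/C_2(V_L^+)$ over $S$}

In this section we show that {\em $R$ is a finitely generated $S$-module}.

\begin{lem}\label{sector}
For $m\geq1$ we have $R(m)=S\,\ov{E^m}+S\,\ov{[x_3]_m}$. The second summand may
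be omitted if $km^2>1$.
\end{lem}

\begin{proof}
By \eqref{one} and induction on length, the $S$-module $R(m)$ is generated by
the classes of $E^m$ and of $[x_n]_m$, $n\geq1$. We may discard $[x_1]_m$, since
$\lambda[x_1]_m=L(-1)E^m\in C_2$. For $n\geq1$, formulas \eqref{top} and
\eqref{vir} give
\begin{align*}
(x_nx_1)_{-1}E^m&=[x_nx_1]_m+\lambda\bigl(n-(-1)^n\bigr)[x_{n+1}]_m,\\
L(-1)[x_n]_m&=\lambda[x_nx_1]_m+n[x_{n+1}]_m .
\end{align*}
The second vector lies in $C_2$, so
\begin{equation}\label{linear}
\lambda\,q_{n+1}\ov{E^m}
=\Bigl(\lambda^2\bigl(n-(-1)^n\bigr)-n\Bigr)\ov{[x_{n+1}]_m}.
\end{equation}
As $\lambda^2=2km^2\geq2$, the scalar on the right is positive unless $n=2$ and
$km^2=1$.
\end{proof}

\begin{thm}\label{module}
$R=S+R(1)=S+S\,\ov E+S\,\ov{[x_3]_1}$.
\end{thm}

\begin{proof}
Let $m\geq1$. By \eqref{lattice}, the coefficient of $z^{2km}$ in $Y(E,z)E^m$ is
the sum of $E^{m+1}$ and a vector of $V_L^+(m-1)$. This coefficient lies in
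$C_2$. Hence $R(m+1)=S\,\ov{E^{m+1}}\subseteq R(m-1)$ by Lemma \ref{sector}, and
the theorem follows by induction on $m$.
\end{proof}

\section{The $C_2$ condition for $V_L^+$}

The main theorem is the following. In it,
$J=x_1^4-2x_3x_1+\frac32x_2^2$ is the weight four vector used in \cite{DN1,Y}.

\begin{thm}\label{main}\leavevmode
\begin{enumerate}
\item[1)] For every $k\geq1$, the VOA $V_L^+$ satisfies the $C_2$ condition.
\item[2)] Let $k\geq2$. Then $R(1)$ is spanned by $\ov E$, $\w\ov E$ and
$\w^2\ov E$, and $S$ is spanned by $\ov J$, $\w\ov J$, $\ov J^{\,2}$ and the
powers $\w^i$ with $0\leq i\leq\max(k,4)$.
\end{enumerate}
\end{thm}

Part 2) is stated in \cite[Theorem 5.1]{Y} for $k\geq3$, with the bound
$i\leq2k+2$. We prove it in Section 6. For part 1) it remains to show that
{\em $S$ has finite dimension}.

\begin{lem}\label{length}
Let $N\geq2$.
\begin{enumerate}
\item[1)] The weight $N$ part of $\ov{x(z)x(w)}$ is $q_N(z-w)^{N-2}$, and $q_N=0$
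if $N$ is odd.
\item[2)] Every monomial in $M(1)^+$ of weight $N$, other than $x_1^N$, has its
class in $\C q_N$.
\item[3)] $S$ is spanned by the powers of $\w$ and the elements $q_4,q_6,q_8,\dots$.
\end{enumerate}
\end{lem}

\begin{proof}
1) The weight $N$ part is a homogeneous polynomial of degree $N-2$ in $z,w$. It
is killed by $\partial_z+\partial_w$, because
$(\partial_z+\partial_w)x(z)x(w)=L(-1)x(z)x(w)$. At $w=0$ it is $q_Nz^{N-2}$, so
it equals $q_N(z-w)^{N-2}$. It is also symmetric in $z,w$, which forces $q_N=0$
for odd $N$.

2) We use induction on the length $r$, the case $r=2$ being 1). Let $4\leq r<N$,
and work modulo $C_2$ and the monomials of weight $N$ and even length less than
$r$. By \eqref{two}, lowering one index of a monomial by $1$ and raising another
by $1$ multiplies its class by a nonzero scalar. So every monomial of weight $N$
and length $r$ is proportional to $x_1x_2p$, where $p=x_1^{r-3}x_{N-r}$. The
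class of $x_1x_2p$ is zero, by \eqref{two} with $i=j=1$.

3) By \eqref{one} and 2),
\begin{equation}\label{power}
\ov{x_1^{2n}}\in2^n\w^n+\C q_{2n}\qquad(n\geq1).
\end{equation}
Together with 1) and 2), this accounts for all monomials in $M(1)^+$.
\end{proof}

\begin{lem}\label{key}
$q_N=0$ for $N\geq9$.
\end{lem}

\begin{proof}
We may assume that $N$ is even. Put $d=N-4\geq6$ and
$u(t)=x(t)x(0)$, a series with coefficients in $M(1)^+$. By \eqref{field} and
Taylor's formula, $Y(u(t),z)={:}\,h(z+t)h(z)\,{:}$. Here and below we expand in
nonnegative powers of $t$. On $M(1)$ the operator $h^+(z)$ is a derivation, and
$h^+(z)x(w)=(z-w)^{-2}$. Therefore, apart from multiples of $\one$,
\begin{equation}\label{wick}
\begin{split}
Y(u(t),z)u(t)={}&x(z+t)\,x(z)\,x(t)\,x(0)+\frac{x(z+t)x(t)+x(z)x(0)}{z^2}\\
&+\frac{x(z+t)x(0)}{(z-t)^2}+\frac{x(z)x(t)}{(z+t)^2}.
\end{split}
\end{equation}
Take the weight $N$ part and pass to $R$. By Lemma \ref{length}, the right side
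becomes
\begin{equation}\label{classes}
\sum_{j=0}^dP_jz^{d-j}t^j+q_Nz^d\bigl(2+c(t/z)+c(-t/z)\bigr),\qquad
c(s)=\frac{(1+s)^{N-2}}{(1-s)^2}=\sum_{j\geq0}c_js^j,
\end{equation}
where the $P_j\in S$ come from the quartic term. That term is symmetric in $z$ and
$t$, so $P_j=P_{d-j}$. On the left side of \eqref{wick}, the coefficients of the
positive powers of $z$ lie in $C_2$. Hence $P_j=-2c_jq_N$ for even $j$ with
$0<j<d$. Taking $j=2$ and $j=d-2$, we obtain
\[
(c_{d-2}-c_2)\,q_N=0 .
\]
The sequence $c_j$ is strictly increasing, since
$(1-s)c(s)=(1+s)^{N-2}/(1-s)$ has positive coefficients. As $d-2>2$, we conclude
that $q_N=0$.
\end{proof}

\begin{lem}\label{nil}
If $m\geq1$ and $K=km^2\geq2$, then $\w^{K+1}\in\C q_{2K+2}$.
\end{lem}

\begin{proof}
The coefficient of $z^2$ in $Y(E^m,z)E^m$ lies in $C_2$. By \eqref{lattice}, the
terms involving $e^{\pm2m\alpha}$ begin at $z^{2K}$, so they do not contribute to
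it. Thus this coefficient is a vector of $M(1)^+$ of weight $2K+2$, of the form
\[
\frac{2\lambda^{2K+2}}{(2K+2)!}\,x_1^{2K+2}+\text{shorter monomials}.
\]
Now apply Lemma \ref{length} and \eqref{power}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 1)]
Lemma \ref{nil} with $m=2$ gives $\w^{4k+1}\in\C q_{8k+2}$, which is zero by Lemma
\ref{key}. By Lemmas \ref{length} and \ref{key}, the algebra $S$ is then spanned by
$1,\w,\dots,\w^{4k}$ and $q_4,q_6,q_8$. Hence $\dim R<\infty$ by Theorem
\ref{module}.
\end{proof}

A $C_2$-cofinite VOA of CFT type is $C_n$-cofinite for all $n\geq2$ \cite{GN}. If
it is also simple, as $V_L^+$ is \cite{DM}, then its higher Zhu algebras
$A_n$ have finite dimension \cite{Bu}. So, as in \cite{Y}, we get the following.

\begin{cor}
$V_L^+$ is $C_n$-cofinite for all $n\geq2$, and $\dim A_n(V_L^+)<\infty$ for all
$n\geq0$.
\end{cor}

\section{A basis of $V_L^+/C_2(V_L^+)$}

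In this section $k\geq2$. We prove part 2) of Theorem \ref{main} by computing a
few products in $R$. By Lemma \ref{length},
\begin{equation}\label{quad}
\ov{x_ix_j}=(-1)^{j-1}\binom{i+j-2}{j-1}q_{i+j}.
\end{equation}

\begin{lem}\label{products}
We have
\[
\w q_4=\tfrac{15}2\,q_6,\qquad \w q_6=14\,q_8,\qquad
\ov J=4\w^2-9q_4,\qquad \ov J^{\,2}=16\w^4+8478\,q_8 .
\]
\end{lem}

\begin{proof}
Let $n=3$ or $5$. By \eqref{vir},
\begin{align*}
L(-3)\,x_{n-1}x_1&=x_{n-1}x_2x_1^2+(n-1)x_{n+2}x_1+x_{n-1}x_4,\\
L(-1)\,x_{n-1}x_1^3&=(n-1)x_nx_1^3+3x_{n-1}x_2x_1^2,\\
2L(-2)\,x_nx_1&=x_nx_1^3+2n\,x_{n+2}x_1+2x_nx_3 .
\end{align*}
The first two vectors lie in $C_2$, so \eqref{quad} gives
$\ov{x_nx_1^3}=\bigl(3-\binom{n+1}2\bigr)q_{n+3}$. The third line then reads
$2\w q_{n+1}=\binom{n+3}2q_{n+3}$, which proves the first two formulas. The
formula for $\ov J$ follows from $4L(-2)\omega=x_1^4+4x_3x_1$ and
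$\ov{x_2^2}=-2q_4$.

The passage from \eqref{wick} to \eqref{classes} is also valid for $N=8$, where
$d=4$, $c_0=1$ and $c_4=129$. The coefficients of $z^4t^0$ and $z^0t^4$ give
\[
0=P_0+4q_8,\qquad 2q_2q_6+q_4^2=P_4+258\,q_8 .
\]
Since $P_0=P_4$ and $q_2q_6=28q_8$, we get $q_4^2=198q_8$. Also
$\w^2q_4=105q_8$, and the last formula follows by squaring $\ov J$.
\end{proof}

\begin{lem}\label{charged}
$R(1)$ is spanned by $\ov E$, $\w\ov E$ and $\w^2\ov E$.
\end{lem}

\begin{proof}
Here $\lambda^2=2k\geq4$. We drop the brackets $[\ ]_1$ and write $\equiv$ for
congruence modulo $C_2$. By \eqref{linear}, the elements $\w\ov E$, $q_4\ov E$,
$q_6\ov E$ are obtained from the classes of $x_2$, $x_4$, $x_6$ by multiplying by
nonzero scalars. In each line below, the vector on the left lies in $C_2$ and is
computed by \eqref{top} or \eqref{vir}. Together with the preceding lines, it
gives the congruence on the right.
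\begin{align*}
L(-1)x_3&=\lambda x_1x_3+3x_4, & x_1x_3&\equiv-3\lambda^{-1}x_4,\\
L(-4)1&=x_1x_3+\tfrac12x_2^2+\lambda x_4, &
x_2^2&\equiv(6\lambda^{-1}-2\lambda)x_4,\\
L(-1)x_1x_2&=\lambda x_1^2x_2+x_2^2+2x_1x_3, & x_1^2x_2&\equiv2x_4,\\
L(-1)x_5&=\lambda x_1x_5+5x_6, & x_1x_5&\equiv-5\lambda^{-1}x_6,\\
(x_4x_1)_{-2}1&=4x_1x_5+x_2x_4+9\lambda x_6, &
x_2x_4&\equiv(20\lambda^{-1}-9\lambda)x_6,\\
L(-6)1&=x_1x_5+x_2x_4+\tfrac12x_3^2+\lambda x_6, &
x_3^2&\equiv(16\lambda-30\lambda^{-1})x_6 .
\end{align*}
The first three lines give
\[
L(-2)x_2=\tfrac12x_1^2x_2+\lambda x_2^2+2x_4\equiv(9-4k)x_4 ,
\]
so $\w^2\ov E=\gamma\,q_4\ov E$ with $\gamma\neq0$. The last three give
\[
0\equiv\lambda L(-3)x_3-L(-1)x_2x_3=(\lambda^2-2)x_3^2-3x_2x_4+3\lambda x_6
\equiv16\lambda(\lambda^2-2)x_6 ,
\]
so $q_6\ov E=0$. Hence $\w^3\ov E=\frac{15}2\gamma\,q_6\ov E=0$. Now
$S=\C[\w]+\C[\w]q_4$ by Lemmas \ref{length}, \ref{key} and \ref{products}, and
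$R(1)=S\ov E$ by Lemma \ref{sector}. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 2)]
The assertion on $R(1)$ is Lemma \ref{charged}. Let $Q$ be the span of
$q_4,q_6,q_8$. Lemma \ref{nil} with $m=1$ and Lemma \ref{key} give
$\w^{k+1}\in Q$. We have $\w Q\subseteq Q$ by Lemma \ref{products}, because
$\w q_8\in\C q_{10}=0$ by \eqref{one} and Lemmas \ref{length} and \ref{key}. So $S$
is spanned by $Q$ and $1,\w,\dots,\w^k$. By Lemma \ref{products} again, $Q$ lies
in the span of $\w^2,\w^3,\w^4,\ov J,\w\ov J$ and $\ov J^{\,2}$.
\end{proof}

\begin{cor}
For $k\geq2$, the algebra $V_L^+/C_2(V_L^+)$ has dimension $k+7$, with basis
\[
1,\ \w,\ \dots,\ \w^k,\quad q_4,\ q_6,\ q_8,\quad \ov E,\ \w\ov E,\ \w^2\ov E .
\]
\end{cor}

\begin{proof}
These elements span $R$ by Theorem \ref{module} and the preceding proof. Zhu's
algebra $A(V_L^+)$ has dimension $k+7$ \cite{DN2}. It is the quotient of $V_L^+$ by
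the vectors $u\circ v=u_{-2}v+(\text{terms of lower weight})$, for homogeneous
$u,v$ \cite{Z}. By induction on weight it is spanned by any graded complement of
$C_2$, a standard observation (see \cite{GG}). Hence $\dim R\geq k+7$.
\end{proof}

\end{document}
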